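\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Zp}{\hat{\mathbb Z}^{n+1}}
\newcommand{\TD}{\mathbb T_\Delta^n}
\newcommand{\bA}{\mathbf A}
\newcommand{\FF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bsl}{\backslash}
\newcommand{\mb}{\boldsymbol}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title[Equidistribution of Farey sequences by transposition]{Equidistribution of Farey sequences in covers of $\SL(n+1,\Z)\bsl\SL(n+1,\R)$ by transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

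\begin{document}

\begin{abstract}
We give a short, self-contained proof of Heersink's equidistribution theorem for the Farey points that come from orbits of a finite index subgroup $\Delta\subseteq\SL(n+1,\Z)$. We rescale the matrices in a coset of $\Delta$ and take a limit of their counting measures. A Riemann sum and ergodicity determine the limit in all variables except those describing the last column, and transposition determines it in those. The proof needs no mixing, no equidistribution of horospheres, no thickening of Farey points and no volume formula. We then deduce the equidistribution of horospheres and the applications to spacing statistics, Diophantine approximation and Frobenius numbers.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Zp$ for the set of integer vectors of length $n+1$ with coprime entries, where $n\geq1$. The Farey points of level $Q$ are the points $\mb p/q\in\R^n$ with $(\mb p,q)\in\Zp$ and $1\leq q\leq Q$. Marklof \cite{M1} showed that, when placed on an expanding horosphere, they equidistribute in a submanifold of $\SL(n+1,\Z)\bsl\SL(n+1,\R)$. He used this to study Frobenius numbers \cite{M1} and spacing statistics \cite{M2}, and treated other lattices in \cite{M3}. Heersink \cite{He} refined the theorem to the points for which $(\mb p,q)$ lies in prescribed orbits of a finite index subgroup $\Delta$. This refinement, \cite[Theorem 5]{He}, is the main theorem of his paper and is Theorem \ref{T:main} below.

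The proofs in \cite{M1,M3,He} follow one scheme. Mixing gives the equidistribution of whole horospheres \cite{EM,MS}. The Farey points are thickened to small balls, the corresponding subsets of the homogeneous space are shown to be disjoint and their volume is computed, and the balls are shrunk again. Tseng's extension to translated Farey sequences \cite{T} also starts from the equidistribution of horospheres.

In this paper we replace the scheme by three observations on the rescaled matrices $\gamma/t$, where $\gamma$ runs through a coset of $\Delta$ and $t\to\infty$.
\begin{enumerate}[(1)]
\item The first $n$ columns of $\gamma$ are integral, and they determine the last column modulo their integer span. So every limit of the normalized counting measures has bounded density in the first $n$ columns.
\item This density is $\Delta$-invariant, and therefore constant by ergodicity.
\item The same holds for the first $n$ rows, and the two statements together determine the limit up to a scalar.
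\end{enumerate}
Block Gaussian elimination turns this into the desired statement on Farey points, and counting solutions of a linear congruence fixes the scalar. The ergodicity is proved here in a few lines. Apart from basic measure theory, the proof uses only the finite volume of the space of lattices, Mahler's compactness criterion and the asymptotic number of Farey points.

Several of the ideas are known. Combining absolute continuity with ergodicity to identify a limit of counting measures is Mirzakhani's method for simple closed geodesics \cite{Mi}; Arana-Herrera \cite[\S2]{AH} carries it out for primitive vectors in $\Z^2$. The ergodicity is a case of Moore's theorem \cite{Mo}, and our proof of it is the standard one by the Mautner phenomenon (see \cite{BM}). The convergence of rescaled lattices in a space of matrices was proved in general by Maucourant \cite{Ma}, extending \cite{DRS,EM}, and Lemma \ref{L:limit} is essentially a case of his theorem, which we do not use. Related equidistribution theorems for primitive vectors are due to Schmidt \cite{S} and to Horesh and Karasik \cite{HK}. What we contribute is the proof: Mirzakhani's method is applied to whole matrices, once from each side. We know of no earlier proof along these lines.

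Section \ref{S:setup} fixes notation and states Heersink's three applications. Section \ref{S:equid} contains the main theorem and its entire proof. Sections \ref{S:stats} and \ref{S:frob} derive the applications.

\section{Farey sequences and horospheres in finite covers}\label{S:setup}

Vectors are rows, $\top$ denotes transposition, $\lambda$ is Lebesgue measure, and $Q\geq1$ is real. Put $G=\SL(n+1,\R)$, $\Gamma=\SL(n+1,\Z)$, $G_0=\SL(n,\R)$, $\Gamma_0=\SL(n,\Z)$, and
\[
h(\mb x)=\begin{pmatrix}I_n&\mb0^\top\\-\mb x&1\end{pmatrix},\qquad
a(y)=\begin{pmatrix}y^{1/n}I_n&\mb0^\top\\\mb0&y^{-1}\end{pmatrix},\qquad
H=\left\{\begin{pmatrix}A&\mb b^\top\\\mb0&1\end{pmatrix}:A\in G_0,\ \mb b\in\R^n\right\}.
\]
The group $H$ is the stabilizer of $(\mb0,1)$ and is unimodular. Let $\Gamma_H=\Gamma\cap H$, and fix a finite index subgroup $\Delta\subseteq\Gamma$. The Haar measures $\mu_\Delta$, $\mu_0$, $\mu_H$ are normalized to give mass one to $\Delta\bsl G$, $\Gamma_0\bsl G_0$, $\Gamma_H\bsl H$.

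The lattice $\Lambda_\Delta=\{\mb k:h(\mb k)\in\Delta\}$ has a finite index $I$ in $\Z^n$. Let $\lambda_\Delta=\lambda/I$, which is a probability measure on $\TD=\R^n/\Lambda_\Delta$. Fix a nonempty union $\bA\subseteq\Zp$ of $\Delta$-orbits, and set
\[
\FF_\bA(Q)=\{\mb p/q\in\TD:(\mb p,q)\in\bA,\ 1\leq q\leq Q\},\qquad N_Q=\#\FF_\bA(Q).
\]
When $\bA=\Zp$ we write $\FF_\Delta(Q)$. By M\"obius inversion,
\begin{equation}\label{E:count}
\#\FF_\Delta(Q)\sim\frac{I\,Q^{n+1}}{(n+1)\zeta(n+1)}.
\end{equation}
The set $\bA^*=\{\gamma\in\Gamma:(\mb0,1)\gamma^{-1}\in\bA\}$ is a union of $i_\bA\geq1$ cosets $\Delta\gamma$. Put $\alpha=i_\bA/[\Gamma:\Delta]$.

The next three statements are Theorems 1--3 of \cite{He}. For $\Delta=\Gamma$ they go back to \cite{M2}, \cite{AG} and \cite{M1} respectively. In the first two, $\cD\subseteq\TD$ has null boundary and nonempty interior, and $k\geq0$ is an integer.

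\begin{theorem}\label{T:stats}
The sets $\FF_\bA(Q)$ equidistribute in $(\TD,\lambda_\Delta)$. Let $\cA\subseteq\R^n$ be bounded, with null boundary and nonempty interior, and let $X_Q(\mb x)=\#((\mb x+N_Q^{-1/n}\cA)\cap\FF_\bA(Q))$. Then
\[
P_Q(k)=\frac{\lambda_\Delta\{\mb x\in\cD:X_Q(\mb x)=k\}}{\lambda_\Delta(\cD)}
\quad\text{and}\quad
P_{0,Q}(k)=\frac{\#\{\mb r\in\FF_\bA(Q)\cap\cD:X_Q(\mb r)=k\}}{\#(\FF_\bA(Q)\cap\cD)}
\]
converge as $Q\to\infty$ to limits independent of $\cD$, and $\sum_kkP_Q(k)\to\lambda_\Delta(\cA)$.
\end{theorem}

The second concerns the problems of Erd\H os--Sz\"usz--Tur\'an and of Kesten. For $A>0$ and $c>1$, let
\begin{align*}
\mathrm{EST}_Q(\mb x)&=\#\{(\mb p,q)\in\bA:\|q\mb x-\mb p\|\leq Aq^{-1/n},\ Q\leq q\leq cQ\},\\
K_Q(\mb x)&=\#\{(\mb p,q)\in\bA:\|q\mb x-\mb p\|\leq AQ^{-1/n},\ 1\leq q\leq Q\}.
\end{align*}

\begin{theorem}\label{T:est}
For $\mb x$ uniformly distributed in $\cD$, the laws and the expectations of $\mathrm{EST}_Q(\mb x)$ and $K_Q(\mb x)$ converge as $Q\to\infty$ to limits independent of $\cD$.
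\end{theorem}

For $\mb a\in\Zp$ with all entries at least $2$, the Frobenius number $F(\mb a)$ is the largest integer that is not a nonnegative integer combination of the entries. The covering radius of a set $\Sigma\subseteq\R^n$ with respect to a lattice $L$ is $\inf\{r>0:L+r\Sigma=\R^n\}$. Let $\rho(L)$ be that of the simplex $\{\mb x\in\R^n_{\geq0}:x_1+\dots+x_n\leq1\}$, and put $\Psi(R)=\mu_0\{\Gamma_0A:\rho(\Z^nA)>R\}$.

\begin{theorem}\label{T:frob}
Let $n\geq2$ and $R\geq0$, and let $\cD\subseteq\R^{n+1}_{\geq0}$ be bounded with null boundary. Then
\[
\lim_{T\to\infty}\frac1{T^{n+1}}\#\left\{\mb a\in\bA\cap\Z_{\geq2}^{n+1}\cap T\cD:\frac{F(\mb a)}{(a_1\cdots a_{n+1})^{1/n}}>R\right\}=\frac{\alpha\,\lambda(\cD)}{\zeta(n+1)}\Psi(R).
\]
\end{theorem}

Taking for $\Delta$ a principal congruence subgroup gives these results under congruence conditions on $(\mb p,q)$. We do not assume that $\Delta$ is a congruence subgroup.

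\section{Equidistribution in $\Delta\bsl G$}\label{S:equid}

Let $Z=\Delta\bsl\Gamma H$ and $Z_\bA=\Delta\bsl\bA^*H$. Since $\Gamma$ is transitive on $\Zp$,
\[
\Gamma H=\{g\in G:(\mb0,1)g^{-1}\in\Zp\},\qquad \bA^*H=\{g\in G:(\mb0,1)g^{-1}\in\bA\}.
\]
As $\Zp$ is closed and discrete, $Z$ is closed in $\Delta\bsl G$, the set $Z_\bA$ is open and closed in $Z$, and
\begin{equation}\label{E:cover}
(\Delta\bsl\Gamma)\times H\to Z,\qquad(\Delta\gamma,M)\mapsto\Delta\gamma M,
\end{equation}
is a covering with fibres $\{(\Delta\gamma\eta,\eta^{-1}M):\eta\in\Gamma_H\}$. Let $m$ be the probability measure on $Z$ given locally by $\mu_H/[\Gamma:\Delta]$. Then $m(Z_\bA)=\alpha$.

The map $(s,z)\mapsto za(1/s)$ is injective on $(0,1]\times Z$, because $(\mb0,1)(ga(y))^{-1}=y(\mb0,1)g^{-1}$ and a ray contains at most one primitive vector. Let $\Omega_\Delta$ be its image, $\Omega_\bA$ the image of $(0,1]\times Z_\bA$, and $\mu_{\Omega_\Delta}$ the image of the probability measure $(n+1)s^n\,ds\,dm$. With $y=1/s$, these are the spaces and the measure of \cite{He}.

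\begin{theorem}[Main theorem]\label{T:main}
For every bounded continuous $f:\TD\times\Omega_\Delta\to\R$,
\begin{enumerate}[(a)]
\item $\displaystyle\lim_{Q\to\infty}\frac1{\#\FF_\Delta(Q)}\sum_{\mb r\in\FF_\Delta(Q)}f(\mb r,\Delta h(\mb r)a(Q))=\int_{\TD\times\Omega_\Delta}f\,d\lambda_\Delta\,d\mu_{\Omega_\Delta}$,
\item $\displaystyle\lim_{Q\to\infty}\frac1{\#\FF_\Delta(Q)}\sum_{\mb r\in\FF_\bA(Q)}f(\mb r,\Delta h(\mb r)a(Q))=\int_{\TD\times\Omega_\bA}f\,d\lambda_\Delta\,d\mu_{\Omega_\Delta}$.
\end{enumerate}
\end{theorem}

For $(\mb p,q)\in\Zp$ with $q>0$, put $z_{\mb p,q}=\Delta h(\mb p/q)a(q)$. The identity
\begin{equation}\label{E:inverse}
\big(h(\mb p/q)a(q)\big)^{-1}=\begin{pmatrix}q^{-1/n}I_n&\mb0^\top\\\mb p&q\end{pmatrix}
\end{equation}
shows that $z_{\mb p,q}\in Z$, and that $z_{\mb p,q}\in Z_\bA$ exactly when $(\mb p,q)\in\bA$. We prove the theorem in the following form, where $\omega$ is the measure $d\mb x\,s^nds\,dm(z)$ on $\R^n\times(0,\infty)\times Z$.

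\begin{theorem}\label{T:flat}
Let $\Phi:\R^n\times(0,\infty)\times Z\to\R$ be bounded, continuous $\omega$-almost everywhere, and zero for $(\mb x,s)$ outside a bounded set. Then
\[
\lim_{Q\to\infty}\frac1{Q^{n+1}}\sum_{(\mb p,q)\in\Zp,\ q>0}\Phi\Big(\frac{\mb p}q,\frac qQ,z_{\mb p,q}\Big)=\frac1{\zeta(n+1)}\int\Phi\,d\omega.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:main} from Theorem \ref{T:flat}]
Let $\Pi$ be a fundamental parallelepiped of $\Lambda_\Delta$. Take $\Phi(\mb x,s,z)=f(\mb x,za(1/s))$ on $\Pi\times(0,1]\times Z_\bA$ and $\Phi=0$ elsewhere. Since $z_{\mb p,q}a(Q/q)=\Delta h(\mb p/q)a(Q)$, the sum in Theorem \ref{T:flat} is the sum in (b). Dividing by \eqref{E:count} gives (b), and (a) is the case $\bA=\Zp$.
\end{proof}

Let $\cP$ be the set of real $(n+1)\times n$ matrices of rank $n$. Left multiplication by $G$ is transitive on $\cP$ and preserves Lebesgue measure $dP$. The stabilizer of $E=\binom{I_n}{\mb0}$ is the group $N$ of elements of $H$ with $A=I_n$.

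\begin{lemma}\label{L:erg}
A bounded measurable function $\varphi$ on $\cP$ that is almost everywhere invariant under a finite index subgroup $\Delta'\subseteq\Gamma$ is almost everywhere constant.
\end{lemma}

\begin{proof}
The function $f(g)=\varphi(gE)$ lies in $L^2(\Delta'\bsl G)$ and is fixed by $N$ under right translation. Put $\ell(g)=\|g\cdot f-f\|_2$. This is continuous in $g$, and is unchanged when $g$ is multiplied on either side by an element fixing $f$. In the copy of $\SL(2,\R)$ on the coordinates $i$ and $n+1$, where $i\leq n$, the upper unipotent matrices lie in $N$, and for $y,\epsilon\neq0$,
\[
\begin{pmatrix}1&(y-1)/\epsilon\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\\epsilon&1\end{pmatrix}
\begin{pmatrix}1&(y^{-1}-1)/\epsilon\\0&1\end{pmatrix}
=\begin{pmatrix}y&0\\\epsilon&y^{-1}\end{pmatrix}.
\]
Applying $\ell$ and letting $\epsilon\to0$ shows that $\diag(y,y^{-1})$ fixes $f$. Conjugating by it gives
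$\ell\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)=\ell\left(\begin{smallmatrix}1&0\\x/y^2&1\end{smallmatrix}\right)$, which tends to $0$ as $y\to\infty$. So all these copies of $\SL(2,\R)$ fix $f$. They generate $G$, hence $f$ is constant.
\end{proof}

Let $V$ be the open set of real $(n+1)\times(n+1)$ matrices whose upper left $n\times n$ block $B$ has positive determinant. It has coordinates $(\mb x,B,\mb u,e)$, with $\mb x,\mb u\in\R^n$ and $e\in\R$, given by
\begin{equation}\label{E:gauss}
w=h(\mb x)\begin{pmatrix}B&\mb0^\top\\\mb0&e\end{pmatrix}\begin{pmatrix}I_n&\mb u^\top\\\mb0&1\end{pmatrix}
=\begin{pmatrix}B&B\mb u^\top\\-\mb xB&e-\mb xB\mb u^\top\end{pmatrix}.
\end{equation}
For $S\subseteq\Gamma$ and $t\geq1$, define a measure on the space of all matrices by
\[
\nu_t^S=t^{-n(n+1)}\sum_{\gamma\in S}\delta_{\gamma/t}.
\]
Vague convergence means convergence against continuous functions of compact support.

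\begin{lemma}\label{L:limit}
Every sequence $t\to\infty$ has a subsequence for which there is a constant $\kappa\geq0$ with the following property. For every coset $C=\Delta\gamma$ in $\Gamma$, the measures $\nu_t^C$ converge vaguely on $V$ to the measure $\kappa\det B\,d\mb x\,dB\,d\mb u$ on $\{e=0\}$.
\end{lemma}

\begin{proof}
\textbf{Columns.} Let $U\supseteq V$ be the set of matrices $w$ whose first $n$ columns form an element $P\in\cP$. Write $P\mb u^\top$ for the orthogonal projection of the last column to their span. Then $(P,\mb u,\det w)$ are coordinates on $U$. The singular matrices in $U$ are the matrices $(P\mid P\mb u^\top)$. On them $g\in G$ acts from the left by $(P,\mb u)\mapsto(gP,\mb u)$, and on those in $V$ this $\mb u$ agrees with the one in \eqref{E:gauss}.

Let $S=\Delta'\gamma$ be a coset of any finite index subgroup $\Delta'\subseteq\Gamma$. Distinct elements of $\Gamma$ with the same $P$ differ by a right factor in $N\cap\Gamma$, so their $\mb u$'s differ by a nonzero integer vector. Also $\mb u$ is unchanged by scaling. Hence, for nonnegative $\phi\in C_c(\cP)$ and $\psi\in C_c(\R^n)$, and with $b_\psi=\sup_{\mb u}\sum_{\mb k\in\Z^n}\psi(\mb u+\mb k)$,
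\[
\int_U\phi(P)\psi(\mb u)\,d\nu_t^S\leq b_\psi\,t^{-n(n+1)}\sum_{P\in\cP\text{ integral}}\phi(P/t)\longrightarrow b_\psi\int\phi\,dP.
\]
So the $\nu_t^S$ are locally bounded on $U$, and converge vaguely along a subsequence. The limit $\nu^S$ is invariant under left multiplication by $\Delta'$. It lives on the singular matrices, since $\det(\gamma/t)=t^{-n-1}$. For fixed $\psi$, the measure $\phi\mapsto\int\phi(P)\psi(\mb u)\,d\nu^S$ on $\cP$ is therefore $\Delta'$-invariant, with density at most $b_\psi$. By Lemma \ref{L:erg} the density is a constant. This constant is a positive linear functional of $\psi$, so
\begin{equation}\label{E:product}
d\nu^S=dP\,d\tau_S(\mb u)
\end{equation}
for a Radon measure $\tau_S$ on $\R^n$. In particular, $\nu^S$ is invariant under left multiplication by all of $G$.

\textbf{Rows.} Choose the subsequence so that this holds for the finitely many cosets $C=\Delta\gamma$ and for the subgroup $\Delta^\top$. Since $C^\top=\gamma^\top\Delta^\top$, the invariance just noted shows that $\nu_t^{C^\top}\to\nu^{\Delta^\top}$. Thus on $V$ the measure $\nu^C$ is the transpose of $\nu^{\Delta^\top}$. By \eqref{E:gauss}, we have $dP=\det B\,d\mb x\,dB$ on $V$, and transposition acts by $(\mb x,B,\mb u)\mapsto(-\mb u,B^\top,-\mb x)$. So \eqref{E:product} gives
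\[
\det B\,d\mb x\,dB\,d\tau_C(\mb u)=\det B\,d\tau_{\Delta^\top}(-\mb x)\,dB\,d\mb u.
\]
Hence $d\tau_C=\kappa\,d\mb u$, where $\kappa=\tau_{\Delta^\top}([-1,0]^n)$ does not depend on $C$.
\end{proof}

For $0<\epsilon\leq1$, let $Z_\epsilon$ be the set of $\Delta g\in Z$ with $\|g^{-1}\mb v^\top\|_\infty\geq\epsilon$ for all nonzero $\mb v\in\Z^{n+1}$. These sets exhaust $Z$, and they are compact by Mahler's criterion.

\begin{lemma}\label{L:tight}
In each integer translate of $[0,1)^n$, at most $(3\epsilon)^nQ^{n+1}$ Farey points $\mb p/q$ of level $Q$ have $z_{\mb p,q}\notin Z_\epsilon$.
\end{lemma}

\begin{proof}
By \eqref{E:inverse}, such a point admits $(\mb k,l)\in\Zp$ with $\|\mb k\|_\infty<\epsilon Q^{1/n}$ and $|\mb p\cdot\mb k+ql|<1$. Then $\mb p\cdot\mb k+ql=0$. So $\mb k\neq\mb0$, and $j=\gcd(\mb k)$, being coprime to $l$, divides $q$. There are at most $(3\epsilon)^nQ$ choices of $\mb k$. For each there are at most $Q/j$ choices of $q$, and then $jq^{n-1}\leq jQ^{n-1}$ solutions $\mb p$ modulo $q$ of $\mb p\cdot\mb k\equiv0\pmod q$.
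\end{proof}

\begin{proof}[Proof of Theorem \ref{T:flat}]
Given a sequence $Q\to\infty$, put $t=Q^{1/n}$ and pass to a subsequence as in Lemma \ref{L:limit}. Replace the coordinates $(B,\mb u)$ on $V$ by $s=\det B$ and $M\in H$, where
\[
M^{-1}=\begin{pmatrix}s^{-1/n}B&\mb0^\top\\\mb0&1\end{pmatrix}\begin{pmatrix}I_n&\mb u^\top\\\mb0&1\end{pmatrix}.
\]
Since $dB/(\det B)^n$ is a Haar measure on $\mathrm{GL}^+(n,\R)$ and $H$ is unimodular, $\det B\,dB\,d\mb u$ is a constant multiple of $s^nds\,d\mu_H(M)$.

Let $\gamma\in\Gamma$, and let $(\mb p,q)$ be the last row of $\gamma^{-1}$. By the cofactor formula $q=\det B$, so $\gamma\in V$ exactly when $q>0$. In that case \eqref{E:gauss} reads $\gamma=h(\mb x)a(q)M^{-1}$. Comparing last rows of the inverses gives $\mb x=\mb p/q$, and so $\Delta\gamma M=z_{\mb p,q}$. The matrix $\gamma/t$ has coordinates $(\mb x,s,M)=(\mb p/q,q/Q,M)$ and $e=1/(qt)$. The elements of $\Gamma$ giving the same $(\mb p,q)$ are the $\gamma\eta$ with $\eta\in\Gamma_H$, and their pairs $(\Delta\gamma\eta,\eta^{-1}M)$ run once through the fibre of \eqref{E:cover} over $z_{\mb p,q}$.

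Suppose first that $\Phi$ is continuous with compact support. By a partition of unity, it is the sum over the fibres of \eqref{E:cover} of some $\phi\in C_c(\R^n\times(0,\infty)\times(\Delta\bsl\Gamma)\times H)$. Lemma \ref{L:limit} gives
\begin{equation}\label{E:vague}
\frac1{Q^{n+1}}\sum_{(\mb p,q)}\Phi\Big(\frac{\mb p}q,\frac qQ,z_{\mb p,q}\Big)
=\sum_{C\in\Delta\bsl\Gamma}\int_V\phi(\mb x,s,C,M)\,d\nu_t^C\longrightarrow\kappa'\int\Phi\,d\omega,
\end{equation}
with $\kappa'$ independent of $\Phi$. As always with vague convergence, the limit extends to bounded, compactly supported $\Phi$ that are continuous almost everywhere.

For general $\Phi$, the terms with $q<\epsilon Q$ or $z_{\mb p,q}\notin Z_\epsilon$ contribute $O_\Phi(\epsilon^n)$ in absolute value, by trivial counting and Lemma \ref{L:tight}. Multiply $\Phi$ by a continuous compactly supported cutoff in $(s,z)$, with values in $[0,1]$ and equal to $1$ on $[\epsilon,1/\epsilon]\times Z_\epsilon$. Letting $\epsilon\to0$ shows that the limit in \eqref{E:vague} holds for $\Phi$ as well.

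Finally, the indicator function of $[0,1)^n\times(0,1]\times Z$ and \eqref{E:count} give $\kappa'=1/\zeta(n+1)$. This value does not depend on the subsequence, so the full limit exists. This completes the proof of Theorems \ref{T:flat} and \ref{T:main}.
\end{proof}

\section{Spacing statistics and the Diophantine distributions}\label{S:stats}

The applications also need the equidistribution of whole horospheres (see \cite[\S5]{MS}). It was the input to the earlier proofs, and here it is a consequence.

\begin{corollary}\label{C:horo}
If $\mb x$ has law $\lambda_\Delta$, then $(\mb x,\Delta h(\mb x)a(Q))$ converges in law to $\lambda_\Delta\times\mu_\Delta$.
\end{corollary}

\begin{proof}
The elements of $G$ whose last row $\mb v$ has positive last entry are uniquely of the form $Ma(1/s)h(\mb\xi)$, with $M\in H$ and $\mb v=s(-\mb\xi,1)$. In these coordinates Haar measure is proportional to $d\mu_H\,d\mb v=d\mu_H\,s^nds\,d\mb\xi$. Hence
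\[
\pi:(0,\infty)\times Z\times\R^n\to\Delta\bsl G,\qquad\pi(s,z,\mb\xi)=za(1/s)h(\mb\xi),
\]
is a local diffeomorphism that pulls $\mu_\Delta$ back to a multiple of $s^nds\,dm\,d\mb\xi$. The preimages of $\Delta g$ correspond to the $\mb a\in\Zp$ for which $\mb ag$ has positive last entry, so $\pi$ is onto. For $g=h(\mb x)a(Q)$ they are the points $(q/Q,z_{\mb p,q},Q^{1+1/n}(\mb x-\mb p/q))$ with $q>0$.

Write $f\in C_c(\Delta\bsl G)$ as the fibre sum of a continuous compactly supported function $\phi$. For $\psi\in C(\TD)$,
\[
\int\psi(\mb x)f(\Delta h(\mb x)a(Q))\,d\lambda_\Delta=\frac1{IQ^{n+1}}\sum_{\mb p/q\in\TD}\int_{\R^n}\psi\Big(\frac{\mb p}q+\frac{\mb\xi}{Q^{1+1/n}}\Big)\phi\Big(\frac qQ,z_{\mb p,q},\mb\xi\Big)\,d\mb\xi.
\]
By uniform continuity of $\psi$ and Theorem \ref{T:flat}, this tends to a fixed multiple of $\int\psi\,d\lambda_\Delta\int f\,d\mu_\Delta$.

It remains to exclude escape of mass. We have
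\begin{equation}\label{E:vector}
(\mb p,q)h(\mb x)a(Q)=\big(Q^{1/n}(\mb p-q\mb x),\,q/Q\big).
\end{equation}
So if $\Z^{n+1}h(\mb x)a(Q)$ has a nonzero vector of sup norm less than $\epsilon\leq1$, then $q\mb x$ is within $\epsilon Q^{-1/n}$ of $\Z^n$ in that norm for some $1\leq q<\epsilon Q$. This has probability at most $2^n\epsilon^{n+1}$, and Mahler's criterion finishes the proof.
\end{proof}

\subsection{The limit laws in Theorems \ref{T:stats} and \ref{T:est}}
Theorem \ref{T:main}(b), with $f$ depending only on $\mb x$, shows that $\FF_\bA(Q)$ equidistributes and that $N_Q\sim\sigma Q^{n+1}$, where $\sigma=\alpha I/((n+1)\zeta(n+1))$. Let $\cS$ be one of the sets
\begin{gather*}
\mathfrak C=\{s(\mb\xi,1):\mb\xi\in\sigma^{-1/n}\cA,\ 0<s\leq1\},\\
\{(\mb v,s):s^{1/n}\|\mb v\|\leq A,\ 1\leq s\leq c\},\qquad\{(\mb v,s):\|\mb v\|\leq A,\ 0<s\leq1\},
\end{gather*}
each of which is bounded with null boundary. Put
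\[
\cN(\theta,\Delta g)=\#\big(\bA g\,\diag(\theta^{-1}I_n,1)\cap\cS\big).
\]
By \eqref{E:vector}, for large $Q$ the functions $X_Q$, $\mathrm{EST}_Q$ and $K_Q$ are respectively equal to $\cN(\theta_Q,\Delta h(\mb x)a(Q))$ for these three sets. Here $\theta_Q=(\sigma Q^{n+1}/N_Q)^{1/n}\to1$ in the first case, and $\theta_Q=1$ in the others.

The function $\cN$ is constant near $(1,\Delta g)$ if $\bA g$ misses $\partial\cS$, which holds for almost every $g$. By Corollary \ref{C:horo} and the continuous mapping theorem, the probability of the value $k$, for $\mb x$ uniform in $\cD$, tends to $\mu_\Delta\{\cN(1,\cdot)=k\}$.

For $P_{0,Q}$ we use Theorem \ref{T:flat} in the same way, with $\cS=\mathfrak C$. We must check that, on the space of $(\theta,s,z)$ with $0<s\leq1$ and $z\in Z_\bA$, the function $\cN(\theta,za(1/s))$ is constant near $(1,s,z)$ for almost every $(s,z)$. Write $z=\Delta\gamma M$, where $M\in H$ has blocks $A,\mb b$. The vectors being tested are
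\[
\big(s^{-1/n}\mb kA,\ s(\mb k\cdot\mb b+l)\big),\qquad(\mb k,l)\in\bA\gamma.
\]
For $\mb k\neq\mb0$ this vector is a submersive function of $(s,A,\mb b)$, so it misses $\partial\mathfrak C$ almost everywhere. The vectors with $\mb k=\mb0$ contribute the constant $\one_\cA(\mb0)$. Hence
\[
P_{0,Q}(k)\to\alpha^{-1}\mu_{\Omega_\Delta}\big(\Omega_\bA\cap\{\cN(1,\cdot)=k\}\big).
\]

\subsection{The expectations}
By \eqref{E:vector} and a change of variables,
\[
\int_\cD\cN(\theta_Q,\Delta h(\mb x)a(Q))\,d\lambda_\Delta=\frac{\theta_Q^n}{IQ^{n+1}}\sum_{\substack{\mb p/q\in\TD\\(\mb p,q)\in\bA}}\int_{\R^n}\one_\cS\Big(\frac qQ(\mb\xi,1)\Big)\one_\cD\Big(\frac{\mb p}q-\frac{\theta_Q\mb\xi}{Q^{1+1/n}}\Big)\,d\mb\xi.
\]
In all three cases $W(s)=\lambda\{\mb\xi:s(\mb\xi,1)\in\cS\}$ is piecewise continuous, is $O(s^{-n})$, and vanishes for large $s$. There are at most $Iq^n$ terms with denominator $q$, so those with $q<\epsilon Q$ contribute $O(\epsilon)$. In the other terms $\mb\xi$ is bounded. There the integral equals $W(q/Q)\one_\cD(\mb p/q)$, except for the $o(Q^{n+1})$ points lying within $O_\epsilon(Q^{-1-1/n})$ of $\partial\cD$. Applying Theorem \ref{T:flat} and letting $\epsilon\to0$, we find that the mean over $\cD$ tends to
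\[
\frac{\alpha}{\zeta(n+1)}\int_0^\infty W(s)s^n\,ds=\frac{\alpha\,\lambda(\cS)}{\zeta(n+1)}.
\]
Since $\lambda(\mathfrak C)=\lambda(\cA)/((n+1)\sigma)$, for $\cS=\mathfrak C$ this is $\lambda_\Delta(\cA)$. Theorems \ref{T:stats} and \ref{T:est} are proved.

\section{Frobenius numbers along orbits of $\Delta$}\label{S:frob}

Like the earlier proofs, ours uses two published facts about covering radii.
\begin{enumerate}[(i)]
\item (Kannan \cite{K}.) For $\mb a=(\mb p,q)\in\Zp$ with entries at least $2$, the number $F(\mb a)+\sum_ja_j$ is the covering radius of $\{\mb x\in\R^n_{\geq0}:\mb p\cdot\mb x\leq1\}$ with respect to $L_{\mb a}=\{\mb k\in\Z^n:\mb p\cdot\mb k\equiv0\pmod q\}$.
\item (Marklof \cite{M1}.) For $n\geq2$, the function $\rho$ is continuous on $\Gamma_0\bsl G_0$, and its level sets are $\mu_0$-null. In particular $\Psi$ is continuous.
\end{enumerate}

For $z=\Delta g\in Z$, put $L(z)=\{\mb v\in\R^n:g(\mb v,0)^\top\text{ is integral}\}$. If $g=\gamma M$ and $M\in H$ has upper left block $A$, then $L(z)=\Z^n(A^\top)^{-1}$. So $L:Z\to\Gamma_0\bsl G_0$ is continuous and sends $m|_{Z_\bA}$ to $\alpha\mu_0$. Taking $g=h(\mb p/q)a(q)$ gives $L(z_{\mb p,q})=q^{-1/n}L_{\mb a}$. Let $D(\mb x)=(x_1\cdots x_n)^{-1/n}\diag(\mb x)\in G_0$. Applying $\diag(\mb p)$ to the simplex and the lattice in (i), we obtain
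\[
\frac{F(\mb a)+\sum_ja_j}{(a_1\cdots a_{n+1})^{1/n}}=\rho\big(L(z_{\mb p,q})D(\mb p/q)\big).
\]

Suppose first that $\cD\subseteq[\epsilon,\infty)^{n+1}$ for some $\epsilon>0$. Apply Theorem \ref{T:flat} with $Q=T$ to the indicator function of
\[
\{(\mb x,s,z):s(\mb x,1)\in\cD,\ z\in Z_\bA,\ \rho(L(z)D(\mb x))>R\}.
\]
By (ii) and the invariance of $\mu_0$, this set has null boundary and $\omega$-measure $\alpha\lambda(\cD)\Psi(R)$. This gives Theorem \ref{T:frob} with $F(\mb a)+\sum_ja_j$ in place of $F(\mb a)$. On $T\cD$ the extra term changes the quotient by $O(T^{-1/n})$, so it can be dropped, by continuity of $\Psi$. For general $\cD$, discarding the positive vectors with an entry below $\epsilon T$ changes the count by $O(\epsilon T^{n+1})$. Letting $\epsilon\to0$ completes the proof of Theorem \ref{T:frob}.

\begin{thebibliography}{99}

\bibitem{AH} F. Arana-Herrera, \emph{Counting problems from the viewpoint of ergodic theory: from primitive integer points to simple closed curves}, arXiv:2202.04156.

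\bibitem{AG} J. S. Athreya and A. Ghosh, \emph{The Erd\H os--Sz\"usz--Tur\'an distribution for equivariant processes}, Enseign. Math. 64 (2018), 1--21.

\bibitem{BM} M. B. Bekka and M. Mayer, \emph{Ergodic theory and topological dynamics of group actions on homogeneous spaces}, London Math. Soc. Lecture Note Ser. 269, Cambridge Univ. Press, 2000.

\bibitem{DRS} W. Duke, Z. Rudnick and P. Sarnak, \emph{Density of integer points on affine homogeneous varieties}, Duke Math. J. 71 (1993), 143--179.

\bibitem{EM} A. Eskin and C. McMullen, \emph{Mixing, counting, and equidistribution in Lie groups}, Duke Math. J. 71 (1993), 181--209.

\bibitem{He} B. Heersink, \emph{Equidistribution of Farey sequences on horospheres in covers of $\SL(n+1,\Z)\bsl\SL(n+1,\R)$ and applications}, arXiv:1712.03258.

\bibitem{HK} T. Horesh and Y. Karasik, \emph{Equidistribution of primitive vectors, and the shortest solutions to their GCD equations}, arXiv:1903.01560.

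\bibitem{K} R. Kannan, \emph{Lattice translates of a polytope and the Frobenius problem}, Combinatorica 12 (1992), 161--177.

\bibitem{M1} J. Marklof, \emph{The asymptotic distribution of Frobenius numbers}, Invent. Math. 181 (2010), 179--207.

\bibitem{M2} J. Marklof, \emph{Fine-scale statistics for the multidimensional Farey sequence}, Springer Proc. Math. Stat. 42 (2013), 49--57.

\bibitem{M3} J. Marklof, \emph{Horospheres and Farey fractions}, Contemp. Math. 532 (2010), 97--106.

\bibitem{MS} J. Marklof and A. Str\"ombergsson, \emph{The distribution of free path lengths in the periodic Lorentz gas and related lattice point problems}, Ann. of Math. 172 (2010), 1949--2033.

\bibitem{Ma} F. Maucourant, \emph{Homogeneous asymptotic limits of Haar measures of semisimple linear groups and their lattices}, Duke Math. J. 136 (2007), 357--399.

\bibitem{Mi} M. Mirzakhani, \emph{Growth of the number of simple closed geodesics on hyperbolic surfaces}, Ann. of Math. 168 (2008), 97--125.

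\bibitem{Mo} C. C. Moore, \emph{Ergodicity of flows on homogeneous spaces}, Amer. J. Math. 88 (1966), 154--178.

\bibitem{S} W. M. Schmidt, \emph{The distribution of sublattices of $\Z^m$}, Monatsh. Math. 125 (1998), 37--81.

\bibitem{T} J. Tseng, \emph{Shrinking target horospherical equidistribution via translated Farey sequences}, arXiv:2204.12207.

\end{thebibliography}

\end{document}
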